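# Growth of Nuclear Shadowing with Light-Cone Distance to All Orders in Rescattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

Empirical nuclear parton distributions show a depletion in coordinate space which keeps growing far beyond the nuclear radius. We derive this behavior, to all orders in rescattering, from the leading-twist limit of the light-cone dipole theory. In coordinate space the oscillating phases of that theory drop out. The depletion becomes a positive average over closed Brownian paths, in four dimensions for quarks and six for gluons. We prove that it increases strictly with the longitudinal distance $l$, for any nuclear density profile and any regular dipole cross section which grows with the dipole size. Leading-order QCD evolution preserves this property. The nuclear radius produces neither a kink nor a plateau, but it does not disappear. At the input scale, and for energy-independent cross sections, the eikonal limit is approached as $1/l$, with a coefficient which we obtain exactly and which measures the length of the nucleus.

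## 1 Introduction

Parton distributions of nuclei have been known to differ from those of free nucleons since the EMC measurement [1] (for a recent review see [2]). A Fourier transformation in Bjorken $x$ turns them into correlation functions of two fields at a light-cone separation $y^+=2l$. In the target rest frame, $l$ can be compared directly with nuclear length scales [3].

Vänttinen, Piller, Mankiewicz, Weise and Eskola [4] applied this transformation to an empirical set of quark and gluon distributions. They found that shadowing is the dominant nuclear effect. It appears near $l=2$ fm and then grows steadily, with no visible sign of the nuclear boundary. Piller et al. [5] traced this to the broad spectrum of diffractive masses, using the double scattering formula [6] with an effective absorption cross section. They concluded that the sum over masses hides the nuclear size. Both studies rest on the numerical evaluation of particular parametrizations.

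The theory of shadowing has otherwise been developed in momentum space. The leading-twist approach [7] fixes double scattering through diffractive parton distributions and models the higher terms. The light-cone Green function approach [8, 9] sums all rescatterings of a color dipole at finite coherence length. It has been solved analytically for infinite coherence length, and for a quadratic dipole cross section in a uniform nucleus. Other cases are treated numerically [10]. Because every intermediate state carries its own oscillating phase, even the sign of the result is not evident. To our knowledge, no general statement about the dependence on $l$ has been obtained from either approach.

Here we transform the Green function expression to coordinate space exactly. Let $\Delta(l)$ be the depletion of the quark or gluon distribution, and $R_A$ the nuclear radius. Under the assumptions of Section 2 we show:

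(i) $\Delta(l)$ is an average of a positive quantity over closed Brownian paths.

(ii) $d\Delta/dl$ is continuous and strictly positive for all $l>0$, even for a nucleus with a sharp surface.

(iii) At large distances $\Delta(l)=\Delta(\infty)-\kappa/l+o(1/l)$. The coefficient $\kappa$ is given to all orders by Eq. (26) and is set by the longitudinal separation of nucleon pairs.

(iv) For Woods–Saxon, Gaussian and uniform densities, $\Delta(l)/l$ decreases. Rescattering in a smooth density therefore has no threshold.

Statement (ii) turns the steady growth observed in [4] into a general result of the theory. Statement (iii) shows where the nuclear size, regarded as hidden in [4, 5], can be found.

Section 2 specifies the framework, and Section 3 derives the path representation. Section 4 establishes (ii)–(iv) and treats QCD evolution, quark masses and energy-dependent cross sections. Section 5 is a summary.

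## 2 Shadowing corrections in coordinate space

Let $M$ be the nucleon mass and $z=Ml$. As in [4, 11], $\mathcal Q(z)$ is the sine transform of $q+\bar q$ for one flavor, and $\mathcal G(z)$ is the cosine transform of $xg$. Coherent scattering lowers $q+\bar q$ and $g$ by amounts $\delta q$ and $\delta g$ per nucleon. Its contributions to $\mathcal Q^{\rm N}-\mathcal Q^{\rm A}$ and $z\mathcal G^{\rm N}-z\mathcal G^{\rm A}$ are

$$
\Delta_q(l)=\int_0^\infty dx\,\delta q(x)\sin zx,\qquad
\Delta_g(l)=z\int_0^\infty dx\,x\,\delta g(x)\cos zx . \tag{1}
$$

At leading twist the target is traversed by a dipole made of a light-like Wilson line and one parton. The parton has energy $p$ and transverse position $(r,\theta)$ relative to the line. With $w=2Mxp$, the wave function is [12, 13]

$$
\psi_w=\sqrt w\,K_\nu(\sqrt w\,r)\,e^{i\nu\theta}. \tag{2}
$$

Massless quarks have $\nu=1$ and $\mathcal N=N_c$ colors. Gluons have $\nu=2$ and $\mathcal N=N_c^2-1$.

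At impact parameter $b$ and longitudinal position $s$, the dipole is absorbed at the rate $V(s,r)=\frac12\rho(b,s)\sigma(r)$. Here $\rho$ is the nuclear density, normalized to $A$, and $\sigma$ is the triplet or octet dipole–nucleon cross section. The dipole propagates according to

$$
\frac{\partial U(s,s_1)}{\partial s}=-\Big[\lambda\Big(1-\frac{\nabla^2}{w}\Big)+V(s,r)\Big]U(s,s_1),\qquad U(s_1,s_1)=1, \tag{3}
$$

with $\lambda=iMx+0$. The sum of all multiple scattering terms, for $f=q,g$, is

$$
x\,\delta f(x)=\frac{\mathcal N}{2\pi^4\nu A}\int d^2b\;{\rm Re}\,\mathcal A(\lambda),\qquad
\mathcal A=\int_0^\infty dw\,\mathcal A_w, \tag{4}
$$

$$
\mathcal A_w=\int_{s_1<s_2}ds_1ds_2\,\langle V(s_2)\psi_w|\,U(s_2,s_1)\,|V(s_1)\psi_w\rangle . \tag{5}
$$

For quarks this is the Green function formula of [8] (Eqs. (2.29) and (2.30) of [10]), with perturbative wave functions, in the limit $Q^2\to\infty$ at fixed $x$ and $p$. For gluons we use the same propagation equation for an octet dipole [9]. The wave function and normalization are those of the diffractive gluon distribution, Eq. (16) of [12]. As in [7, 12], these expressions are the input to QCD evolution at a low scale $Q_0^2$.

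Equations (2)–(5) are our physical starting point, and we make no further approximation. They keep the lowest Fock state and treat the nucleons as thin and uncorrelated. They describe the coherent part of the nuclear modification at small $x$, or $l\gtrsim2$ fm. We continue them to all $x$ in (1) and discuss a cutoff in Section 4.6.

We assume that $\rho\ge0$ is bounded and falls off at least exponentially. The cross section is bounded and strictly increasing, with $\sigma(0)=0$. As a function of the vector $\vec r$ it has bounded, continuous first and second derivatives, so that $\sigma=O(r^2)$. An example is the saturation form [14]

$$
\sigma(r)=\sigma_0\big(1-e^{-r^2/r_0^2}\big). \tag{6}
$$

We write $T(b)=\int ds\,\rho$ for the nuclear thickness, and $T_<(s)$, $T_>(s)$ for its parts before and behind $s$. The argument $b$ is mostly suppressed.

## 3 Closed-path representation

Let $X_t$ be a Brownian bridge in

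$$
d=2\nu+2
$$

dimensions, which leaves the origin at $t=0$ and returns at $t=\tau$. Each component has variance $v(t)=2t(\tau-t)/\tau$. We set $X_t=0$ outside $[0,\tau]$ and denote averages by $\mathsf E$. If the path is stretched over the interval $(s_0,s_0+l)$, it meets the opacity

$$
S=\int_{s_0}^{s_0+l}ds\;V\big(s,|X_{\tau(s-s_0)/l}|\big). \tag{7}
$$

With $\varphi(S)=S-1+e^{-S}\ge0$, we shall show that for both quarks and gluons

$$
\boxed{\;\Delta(l)=\frac{\mathcal N}{4\pi^2A}\int d^2b\,D(l),\qquad
D(l)=\int_0^\infty\frac{d\tau}{\tau^2}\int\frac{ds_0}{l}\;\mathsf E\,\varphi(S).\;} \tag{8}
$$

We first check that $D$ is finite. The variable $|X_{u\tau}|^2$ is distributed as $2\tau u(1-u)|\xi|^2$, where $\xi$ is a standard Gaussian vector in $d$ dimensions. Rescaling $\tau$ gives, for any function $\zeta\ge0$,

$$
\int\frac{d\tau}{\tau^2}\int_0^1du\,\mathsf E\,\zeta(|X_{u\tau}|)=\frac{2d}{3}\int\frac{dr}{r^3}\,\zeta(r),\qquad
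\int\frac{d\tau}{\tau}\int_0^1du\,\mathsf E\,\zeta(|X_{u\tau}|)=2\int\frac{dr}{r}\,\zeta(r). \tag{9}
$$

Since $\varphi\le S^2/2$, the Schwarz inequality applied to (7) yields

$$
D(l)\le\frac d{12}\,\min\Big\{T^2,\;l\int ds\,\rho^2\Big\}\int\frac{dr}{r^3}\,\sigma^2(r). \tag{10}
$$

Next we show that $\mathcal A$ is analytic for ${\rm Re}\,\lambda>0$. Each $\mathcal A_w$ is analytic there, because its expansion in the bounded potential $V$ converges uniformly. To control the $w$ integral, put $\chi(s)=\int_{-\infty}^sds_1\,U(s,s_1)V(s_1)\psi_w$, so that $\mathcal A_w=\int ds\,\langle V\psi_w|\chi\rangle$. We compute $\partial_s\|\chi\|^2$ from (3), integrate over $s$, and use $-\nabla^2\ge\nu^2/r^2$ for angular momentum $\nu$. This gives

$$
\frac{\nu^2\,{\rm Re}\,\lambda}{w}\int ds\,\|\chi/r\|^2\le|\mathcal A_w|\le\Big(\int ds\,\|rV\psi_w\|^2\int ds\,\|\chi/r\|^2\Big)^{1/2}.
$$

Hence $|\mathcal A_w|\le w\int ds\,\|rV\psi_w\|^2/(\nu^2\,{\rm Re}\,\lambda)$. The integral of this bound over $w$ is proportional to $\int dt\,t^5K_\nu^2(t)\int dr\,\sigma^2/r^3$, which is finite. It is therefore enough to calculate $\mathcal A$ for real $\lambda>0$.

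For real $\lambda$, Eq. (3) is a diffusion equation in the time $t=\lambda s/w$. We remove the remaining phase $e^{i\nu\theta}$ by a standard change of dimension. On functions $r^\nu e^{i\nu\theta}\zeta(r)$, the two-dimensional Laplacian acts on $\zeta$ as the radial Laplacian in $d$ dimensions. The measure $r^{2\nu}d^2r$ becomes $(\nu!/\pi^\nu)\,d^dr$. In terms of the $d$-dimensional heat kernel,

$$
\psi_w=r^\nu e^{i\nu\theta}\,(2\pi)^{\nu+1}w^{(1-\nu)/2}\int_0^\infty dt\,e^{-wt}\,\frac{e^{-r^2/4t}}{(4\pi t)^{d/2}} . \tag{11}
$$

The matrix element in (5) thus describes a path in three stages. It diffuses out of the origin for a time $t_1$, propagates from $s_1$ to $s_2$, and returns in a time $t_2$. Its total duration is $\tau=t_1+t_2+\lambda(s_2-s_1)/w$, and the density of return to the origin is $(4\pi\tau)^{-\nu-1}$. The Feynman–Kac formula [15] gives

$$
\langle V\psi_w|U|V\psi_w\rangle=\pi\nu!\,w^{1-\nu}\int_0^\infty\frac{dt_1dt_2}{\tau^{\nu+1}}\,e^{-w\tau}\;
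\mathsf E\Big[V(s_2)\,e^{-\int_{s_1}^{s_2}ds\,V(s)}\,V(s_1)\Big], \tag{12}
$$

where $V(s)$ is evaluated at $r=|X_{t_1+\lambda(s-s_1)/w}|$.

At fixed $s_1,s_2$ we now replace $(w,t_1,t_2)$ by $\tau$ and

$$
l=w\tau/\lambda,\qquad s_0=s_1-wt_1/\lambda .
$$

The Jacobian is $dw\,dt_1dt_2=(\lambda/l)\,dl\,d\tau\,ds_0$. The conditions $t_1,t_2>0$ become $s_0<s_1<s_2<s_0+l$. Over this region the square bracket in (12) integrates to $\varphi(S)$. All integrands are positive, so the order of integration is free. With $\nu!=\nu$ we obtain

$$
\mathcal A(\lambda)=\pi\nu\lambda\int_0^\infty dl\,(\lambda l)^{1-\nu}e^{-\lambda l}D(l). \tag{13}
$$

By (10) the right side is also analytic, so (13) holds for all ${\rm Re}\,\lambda>0$.

Section 4.1 shows, from its definition alone, that $D$ is increasing and continuously differentiable. On the physical line we then have

$$
{\rm Re}\,\mathcal A_q=\pi\int_0^\infty dl\,D'(l)\cos Mxl,\qquad
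{\rm Re}\,\mathcal A_g=2\pi\int_0^\infty\frac{dl}{l}\,D(l)\cos Mxl . \tag{14}
$$

We insert these into (4) and (1). For quarks we use $\int_0^\infty(dx/x)\sin(Mlx)\cos(Ml'x)=\frac\pi2\Theta(l-l')$. For gluons we invert the cosine transform of the square-integrable function $D/l$. Both give (8).

The two species differ only in $\mathcal N$, $\sigma$ and $d$. This gives a precise form, for the shadowing correction, to the similarity between $\mathcal Q$ and $z\mathcal G$ noted in [4].

## 4 Dependence on the longitudinal distance

### 4.1 Steady growth

We now prove that

$$
\frac{d\Delta}{dl}>0\qquad\text{for all } l>0 . \tag{15}
$$

The physical reason is that a longer path changes its transverse size more slowly inside the nucleus. A dipole which is large at one nucleon is then more likely to be large at the next.

We vary the speed of the path by lengthening one time interval at a time. This device is known from comparison theorems for stationary Markov chains [16]. A closed path is not stationary, and this produces an additional term whose sign must be determined.

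Put $c=\tau/l$ and $t=-cs_0$. Then

$$
D(l)=\int\frac{d\tau}{\tau^3}\,\Phi(\tau,\tau/l),\qquad
\Phi(\tau,c)=\int dt\;\mathsf E\,\varphi\Big(\int ds\,V(s,|X_{t+cs}|)\Big). \tag{16}
$$

Keep $\tau$ fixed. Suppose first that the matter along the trajectory is concentrated on finitely many sheets. Cut it at a point $s$ between two sheets, and write $S=S_<+S_>$. We have

$$
\varphi(S)=\varphi(S_<)+\varphi(S_>)+(1-e^{-S_<})(1-e^{-S_>}). \tag{17}
$$

Now delay all scatterings behind the cut by a time $\eta\ge0$. After integration over $t$ the first two terms do not depend on $\eta$. By the Markov property the third becomes

$$
\Pi(\eta)=\int_0^{\tau-\eta}da\;\mathsf E\big[F(a,X_a)\,H(\tau-a-\eta,X_{a+\eta})\big]. \tag{18}
$$

Here $a=t+cs$ is the time at which the path reaches the cut. The function $F(a,y)$ is the average of $1-e^{-S_<}$ over bridges from $0$ to $y$ of duration $a$. Likewise $H(a',y)$ is the average of $1-e^{-S_>}$ over bridges from $y$ to $0$ of duration $a'$.

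*Both $F$ and $H$ are nondecreasing in $|y|$ and in the duration.* To see this, follow the first bridge backward from $y$ for a time $\alpha$. Its radius obeys

$$
dr_\alpha=\Big(\frac{d-1}{r_\alpha}-\frac{r_\alpha}{a-\alpha}\Big)d\alpha+\sqrt2\,dB_\alpha \tag{19}
$$

for $\alpha<a$, with $B$ a standard Brownian motion, and is zero afterwards. The drift increases with $a$. By the comparison theorem for one-dimensional diffusions [15], raising $|y|$ or $a$ at fixed noise can only raise $r_\alpha$. Since $\sigma$ increases, it can only raise $S_<$. The same argument applies to $H$.

We also need some regularity. The backward bridge is Gaussian, with mean $(1-\alpha/a)_+\,y$ and covariance $2\alpha(1-\alpha'/a)_+$ per component for $\alpha\le\alpha'$. Our assumptions on $\sigma$ then imply that $F$ has two bounded derivatives in $y$. Its derivative in $a$ is piecewise continuous and bounded by ${\rm const}\,(1+|y|/a)$. The same holds for $H$.

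We may therefore differentiate (18) using the generator $\nabla^2-(y/a')\cdot\nabla$ of the bridge, with $a'=\tau-a$. The upper limit does not contribute, since $\mathsf E\,H\to0$ as $a'\to0$. Thus

$$
J\equiv-\Pi'(0)=\int_0^\tau da\;\mathsf E\Big[F\Big(\partial_{a'}H-\nabla^2H+\frac{y}{a'}\cdot\nabla H\Big)\Big]_{y=X_a}.
$$

We integrate the Laplacian by parts in the Gaussian distribution of $X_a$. Its variance satisfies $1/v=\frac12(1/a+1/a')$, so that $J=J_1+J_2$ with

$$
J_1=\int_0^\tau da\;\mathsf E\,[\nabla F\cdot\nabla H],\qquad
J_2=\int_0^\tau da\;\mathsf E\Big[F\Big(\partial_{a'}H-\frac12\Big(\frac1a-\frac1{a'}\Big)y\cdot\nabla H\Big)\Big]. \tag{20}
$$

Both gradients point radially outward, and hence $J_1\ge0$.

The term $J_2$ comes from the lack of stationarity, and its integrand has no definite sign. Represent $X_a$ in it by $y(a)=\sqrt{v(a)}\,\xi$. Since $v'/v=1/a-1/a'$, the factor multiplying $F$ equals $-\frac{d}{da}H(\tau-a,y(a))$. The function $|y(a)|$ is symmetric about $\tau/2$ and increases up to that point. For $0\le a\le\tau/2$ define

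$$
f_-=F(a,y(a)),\quad f_+=F(\tau-a,y(a)),\quad h_-=H(a,y(a)),\quad h_+=H(\tau-a,y(a)).
$$

Folding the interval at $\tau/2$ gives $J_2=\mathsf E\int_0^{\tau/2}(f_+\,dh_--f_-\,dh_+)$. The product $f_-(h_+-h_-)$ vanishes at both ends, because $f_-(0)=0$ and $h_+=h_-$ at $\tau/2$. One more integration by parts leads to

$$
J_2=\mathsf E\int_0^{\tau/2}\big[(f_+-f_-)\,dh_-+(h_+-h_-)\,df_-\big]. \tag{21}
$$

By the monotonicity of $F$ and $H$, we have $f_+\ge f_-$ and $h_+\ge h_-$, while $f_-$ and $h_-$ are nondecreasing in $a$. Therefore $J_2\ge0$.

An increase $dc$ lengthens the time between neighboring sheets by $dc$ times their distance. The chain rule then gives

$$
\frac{\partial\Phi}{\partial c}=-\int ds\,(J_1+J_2). \tag{22}
$$

To pass to a continuous density we need upper bounds. The gradient $|\nabla F|$ is at most the conditional average of $\frac12\int_{-\infty}^sds'\rho\,\sigma'$ along the path. From $\sigma\le{\rm const}\,\min(1,r^2)$ we also have $f_\pm\le{\rm const}\,T_<\min\{1,\tau(1+|\xi|^2)\}$. Similar bounds hold for $H$. Using the Schwarz inequality in $J_1$, and (21) for $J_2$, we find

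$$
J_1\le\frac{T_<T_>}{4}\int_0^\tau dt\;\mathsf E\,\sigma'(|X_t|)^2,\qquad
J_2\le{\rm const}\;T_<T_>\min(1,\tau^2). \tag{23}
$$

These bounds do not depend on $c$. By (9) they are integrable with the measure $ds\,d\tau/\tau^2$.

Now collect a general density onto sheets whose spacing and omitted tails tend to zero. Given $X_a=y(a)$, the mean displacement of the path between two times $\alpha$ and $\alpha'$ is at most ${\rm const}\,(1+|\xi|)|\alpha-\alpha'|^{1/2}$, uniformly in $a$. Hence $f_\pm$ and $h_\pm$ converge uniformly in $a$, and $\nabla F$ and $\nabla H$ converge boundedly. The integrals (21) converge as well, since they are taken against bounded monotone functions. The same estimate shows that $J_1$ and $J_2$ are continuous in $c$, including at $c=0$. By dominated convergence (22) holds for the general density, and

$$
\boxed{\;\frac{d\Delta}{dl}=\frac1{l^2}\,\frac{\mathcal N}{4\pi^2A}\int d^2b\int ds\int_0^\infty\frac{d\tau}{\tau^2}\,\big(J_1+J_2\big)_{c=\tau/l}.\;} \tag{24}
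$$

The right side is continuous and nonnegative. It remains to see that it cannot vanish. Almost every point with $\rho>0$ has matter arbitrarily close to it on both sides. At such a cut, (19) shows that $F$ and $H$ increase strictly with $|y|$. Their radial derivatives are continuous, and so each is positive on an open dense set. These two sets overlap, which gives $J_1>0$ and proves (15).

No smoothness of $\rho$ was used. Even for a sharp sphere, $\Delta$ has neither a kink nor a plateau at $l=R_A$ or $2R_A$.

### 4.2 The role of the nuclear radius

As $l\to\infty$ we have $c\to0$, and the dipole size freezes inside the nucleus. Dominated convergence in (8), together with (9), gives

$$
\Delta(\infty)=\frac{\mathcal Nd}{6\pi^2A}\int d^2b\int\frac{dr}{r^3}\;\varphi\big(\tfrac12\sigma(r)T(b)\big). \tag{25}
$$

For quarks, $(2/\pi)\Delta(\infty)$ agrees with the value of $x\,\delta q$ obtained from the known eikonal distribution, Eq. (43) of [13].

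The approach to this limit follows from (24). At $c=0$ one has $F=1-e^{-\sigma T_</2}$ and $H=1-e^{-\sigma T_>/2}$, independently of the durations. Then $J_2=0$, while

$$
\nabla F\cdot\nabla H=\tfrac14T_<T_>\,\sigma'^2\,e^{-\sigma T/2}.
$$

The bounds (23) allow the limit to be taken under the integrals. The second identity in (9) then shows that $l^2\,d\Delta/dl\to\kappa$, and hence

$$
\boxed{\;\Delta(l)=\Delta(\infty)-\frac\kappa l+o\Big(\frac1l\Big),\qquad
\kappa=\frac{\mathcal N}{8\pi^2A}\int d^2b\;W(b)\int_0^\infty\frac{dr}{r}\,\sigma'(r)^2\,e^{-\sigma(r)T(b)/2}.\;} \tag{26}
$$

The longitudinal geometry enters through

$$
W(b)=\int ds\,T_<T_>=\frac12\int ds_1ds_2\,\rho(b,s_1)\,\rho(b,s_2)\,|s_1-s_2| . \tag{27}
$$

Stretching the nucleus along the beam at fixed $T(b)$ leaves $\Delta(\infty)$ unchanged and multiplies $\kappa$ by the stretching factor. In this sense $\kappa$ measures the length of the nucleus.

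For the cross section (6), the substitution $\sigma/\sigma_0$ for $r$ makes the radial integral elementary:

$$
\kappa=\frac{\mathcal N}{\pi^2Ar_0^2}\int d^2b\;\frac{W}{T^2}\;\varphi\big(\tfrac12\sigma_0T\big). \tag{28}
$$

In a uniform sphere $W/T^2=\frac13\sqrt{R_A^2-b^2}$. For weak absorption we may use $\int dr\,\sigma^2/r^3=\sigma_0^2\ln2/r_0^2$ and $\int d^2b\,W/\int d^2b\,T^2=4R_A/15$. This gives

$$
\frac{\Delta(l)}{\Delta(\infty)}\simeq1-\frac{8}{5d\ln2}\,\frac{R_A}{l}\qquad(l\gg R_A). \tag{29}
$$

The coefficient is $0.58$ for quarks and $0.38$ for gluons.

Double scattering of quarks provides an independent check. A free intermediate state of transverse momentum $k$ has a diffractive mass given by $M_X^2/Q^2=k^2/w$. The sine transform of its phase in (5) is $\frac\pi2\Theta\big(l-(s_2-s_1)(1+k^2/w)\big)$. This is the sharp form of the coherence condition used in [5].

At large $l$, only the states with $w<k^2(s_2-s_1)/l$ are missing. For these $\psi_w\to\psi_0=e^{i\theta}/r$, and

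$$
\langle\sigma\psi_0|k^2|\sigma\psi_0\rangle=2\pi\int\frac{dr}{r}\,\sigma'^2 .
$$

This reproduces (26) without the exponential. The sum over masses thus converts the nuclear boundary into a power tail. All higher rescatterings change that tail only by the factor $e^{-\sigma T/2}$.

### 4.3 The onset of shadowing

Suppose that $\ln\rho(b,s)$ is concave in $s$, as it is for Woods–Saxon, Gaussian and uniform spherical densities. Then the growth is bounded on both sides:

$$
1<\frac{\Delta(l_2)}{\Delta(l_1)}<\frac{l_2}{l_1}\qquad\text{for } l_2>l_1>0 . \tag{30}
$$

The upper bound holds path by path. Write $S=lY$, with

$$
Y(s_0,l)=\tfrac12\int_0^1du\,\sigma(|X_{u\tau}|)\,\rho(s_0+lu).
$$

The path contributes $\int ds_0\,\varphi(lY)/l^2$ to $D/l$. The explicit dependence on $l$ is strictly decreasing, because $\varphi(S)/S^2=\int_0^1dt\,(1-t)e^{-tS}$. It remains to show that $\int ds_0\,\Psi(Y)$ does not increase with $l$, for the fixed convex function $\Psi(Y)=\varphi(l_1Y)$.

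Take $\rho$ smooth and positive, and let $\bar u(s_0)$ be the mean of $u$ in the integral defining $Y$. Then $\partial_lY=\partial_{s_0}(\bar uY)$, so that

$$
\partial_l\int ds_0\,\Psi(Y)=\int ds_0\,\big[Y\Psi'(Y)-\Psi(Y)\big]\,\partial_{s_0}\bar u .
$$

The bracket is nonnegative by convexity. The factor $\partial_{s_0}\bar u$ is the covariance of $u$ with the nonincreasing function $(\ln\rho)'(s_0+lu)$, and is therefore nonpositive. The general case follows by Gaussian smoothing, which preserves log-concavity.

Rescattering in such a density thus has no threshold. The delayed onset near 2 fm found in [4] must come from effects outside (2)–(5), such as the size and correlations of nucleons or a separate antishadowing contribution.

### 4.4 Dependence on the momentum scale

The leading-order evolution equations in coordinate space are known [11]. In our variables they read

$$
\frac{\partial\Delta_q(l)}{\partial\ln Q^2}=\frac{\alpha_s}{2\pi}\int_0^1du\Big[P_{qq}(u)\,\Delta_q(ul)+\frac{(1-u)(2-u+2u^2)}{3u}\,\Delta_g(ul)\Big],
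$$

$$
\frac{\partial\Delta_g(l)}{\partial\ln Q^2}=\frac{\alpha_s}{2\pi}\int_0^1du\Big[P_{gg}(u)\,\Delta_g(ul)+C_F\big(\delta(1-u)+2(1-u)\big)\sum_q\Delta_q(ul)\Big], \tag{31}
$$

where $P_{qq}$ and $P_{gg}$ are the usual splitting functions.

Apply these equations to $\Delta/l$, which is bounded by (10). Each kernel then acquires a factor $u$. The off-diagonal kernels become finite positive measures. Each diagonal kernel is a constant plus the generator of random jumps $l\to ul$, with the positive rate $uP(u)$ for $u<1$. Its exponential is a finite positive measure too. The convergent expansion in the off-diagonal terms therefore gives

$$
\Delta_i(l,Q^2)=\sum_j\int_0^1\mu_{ij}(du)\,\frac{\Delta_j(ul,Q_0^2)}{u},\qquad Q^2\ge Q_0^2, \tag{32}
$$

with finite positive measures $\mu_{ij}$ which do not depend on $l$. Positivity and strict growth consequently hold at every $Q^2\ge Q_0^2$, and so does (30) for log-concave densities. Equations (25) and (26) refer to $Q_0^2$ only.

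### 4.5 Quark mass, confinement and energy dependence

Positivity and strict growth survive three common refinements of Section 2.

*Quark mass.* A mass $m$ replaces $-\nabla^2$ by $m^2-\nabla^2$ in (3), and $w$ by $w+m^2$ in (2). It also adds a component $mK_0(\sqrt{w+m^2}\,r)$ with $\nu=0$. The steps leading to (13) now multiply the weight $d\tau/\tau^2$ by $e^{-m^2\tau}$. The new component contributes a term with $d=2$ and weight $m^2e^{-m^2\tau}d\tau/\tau$. Both weights are positive, and (22) holds at each $\tau$ for all $d\ge2$.

*Confinement.* The quark wave functions of [8, 10] include an oscillator potential, $-\nabla^2\to-\nabla^2+\omega^2r^2/4$. They are obtained by using the oscillator heat kernel in (11) (see Eqs. (2.17) and (2.18) of [10]). The weight gains the positive factor $(\omega\tau/\sinh\omega\tau)^{d/2}$, and the bridge remains Gaussian. In (19) and (20) every inverse duration $1/a$ becomes $\omega\coth\omega a$, which still decreases with $a$. The variance becomes

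$$
v=\frac{2\sinh\omega a\,\sinh\omega a'}{\omega\sinh\omega\tau},
$$

which is still symmetric and increases up to $\tau/2$. These are the properties which gave $J_1,J_2\ge0$.

*Energy dependence.* Let the dipole amplitude have the Regge behavior $(-ip/p_0)^\epsilon\sigma(r)$, with $0\le\epsilon<\frac12$. This includes the real part required by even signature. Every factor $V$ in (3) and (5) is then multiplied by $(w/2\lambda p_0)^\epsilon$. This factor has a positive real part, so the analyticity argument still applies. It now involves the finite integral $\int dr\,\sigma^2/r^{3+4\epsilon}$.

For real $\lambda$ the factor equals $\gamma=(l/2\tau p_0)^\epsilon>0$. Equation (8) holds with $S\to\gamma S$, the Fourier integrals being understood as distributions. Since $\varphi(\gamma S)/\gamma$ increases with $\gamma$, and Section 4.1 applies at fixed $\gamma$, even $\Delta(l)/l^\epsilon$ increases strictly. The coherent contribution to the ratios $\mathcal Q^{\rm A}/\mathcal Q^{\rm N}$ and $\mathcal G^{\rm A}/\mathcal G^{\rm N}$ of [4] therefore lowers them steadily, wherever $\mathcal Q^{\rm N}$ and $z\mathcal G^{\rm N}$ are positive and grow no faster than $l^\epsilon$.

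### 4.6 Mapping back into momentum space

We return to the assumptions of Section 2. For quarks, (14) states that

$$
x\,\delta q(x)=\frac2\pi\int_0^\infty dl\;\frac{d\Delta_q}{dl}\,\cos Mxl . \tag{33}
$$

By (15), the shadowing correction to $F_2$ is the cosine transform of a positive density. This density falls off as $\kappa/l^2$, which implies

$$
x\,\delta q(x)=\frac2\pi\,\Delta_q(\infty)-\kappa Mx+o(x). \tag{34}
$$

The first coherence-length correction is thus linear in $x$. For a single intermediate state of fixed mass it would be quadratic.

Finally, suppose that (4) is multiplied by a smooth cutoff which equals one near $x=0$ and vanishes above $x_0\sim0.1$. This convolutes the even extensions of $d\Delta_q/dl$ and $\Delta_g/l$ with an even, rapidly decreasing function of unit integral and width of order $1/(Mx_0)$. Neither $\Delta(\infty)$ nor $\kappa$ changes. At distances comparable with that width the curve can change, and our inequalities are not claimed for the truncated expression there.

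## 5 Summary

We have transformed the leading-twist multiple scattering series of the light-cone dipole theory to coordinate space without truncating it. The depletions of $\mathcal Q$ and $z\mathcal G$ are given by one positive formula, Eq. (8), with closed paths in four and six dimensions respectively.

The growth of shadowing beyond the nuclear radius, first seen in transformed data, holds in this theory at every distance and for any density profile. It persists under leading-order evolution, and with a quark mass, a confining quark potential or Regge energy dependence.

The nuclear size controls the approach to the eikonal limit. At the input scale, and for energy-independent cross sections, the remainder is $\kappa/l$ with $\kappa$ given by Eq. (26). For a weakly absorbing uniform sphere with the cross section (6), it amounts to $0.58\,R_A/l$ of the asymptotic quark depletion and $0.38\,R_A/l$ of the gluon depletion.

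These results are exact consequences of Eqs. (2)–(5), not of full QCD. They do not cover valence quarks, binding effects, nucleon correlations or the nonlinear evolution of higher Fock states.
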